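\documentclass{amsart}
\usepackage{amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\CP{\mathbb C\mathrm P}
\def\t{\mathfrak{t}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\rr{\mathfrak{r}}
\def\HH{\mathcal H}
\def\del{\partial}
\def\zbar{\overline{z}}
\def\wbar{\overline{w}}
\def\vbar{\overline{v}}
\def\Span{\mathrm{span}\,}
\def\lk{\mathrm{lk}}
\def\ext{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title{The Smooth Cohomology of Toric Poisson Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X(\Sigma)$ be a smooth toric variety of complex dimension $n$
whose fan has $d$ rays. Let $\Pi$ be a real Poisson structure on
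$X(\Sigma)$ which is invariant under the complex torus and has the
orbits as its symplectic leaves. For compact $X(\Sigma)$, Caine
constructed such a structure $\Pi_\Sigma$ and proved that its first
Poisson cohomology has dimension at least $2n+1$. The main result of
this paper determines the smooth Poisson cohomology of every such
$\Pi$ in all degrees, in terms of explicit finite dimensional
complexes on the fan. In the compact case it gives $\dim H^1=n+d$, a
formula for $\dim H^2$, and a criterion for finite dimensionality.
The paper ends with closed formulas for the Poisson Betti numbers of
$\Pi_\Sigma$ on all compact toric surfaces and all projective spaces.
Exactly one Hirzebruch surface has infinite dimensional cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Smooth Poisson cohomology is known in all degrees for rather few
compact manifolds on which the rank of the Poisson structure varies.
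A natural family of test cases was introduced by Caine in
\cite{Caine}. Every smooth compact toric variety $X(\Sigma)$, with
complex torus $T_\C$ of dimension $n$, carries a real $T_\C$-invariant
Poisson structure $\Pi_\Sigma$ having the orbits as its leaves. The
main theorem of \cite{Caine} is the bound
$\dim H^1(X(\Sigma),\Pi_\Sigma)\ge 2n+1$, and the full cohomology is
computed there for $\CP^1$. The aim of this paper is to compute it for
every fan and in every degree. Call a real $T_\C$-invariant Poisson
structure \emph{orbital} if its symplectic leaves are the
$T_\C$-orbits. The main result is the following (cf. section
\ref{Global}).

\begin{theorem}\label{Main}
Let $\Pi$ be an orbital Poisson structure on a smooth toric variety
$X(\Sigma)$. For every $s\ge 0$ there is an isomorphism of vector
spaces
\[
H^s(X(\Sigma),\Pi)\otimes_\R\C\simeq
\prod_\lambda\ \bigoplus_{p+q=s}H^p(\Sigma,\HH^q_\lambda).
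\]
\end{theorem}

Here $\lambda$ runs over the smooth characters of $T_\C$. The presheaf
$\HH_\lambda$ (Notation \ref{DefH}) assigns to each cone either zero
or an explicit principal ideal in a finite dimensional exterior
algebra. Thus each factor is a matter of finite linear algebra. The
theorem has the following consequences, in which $f_k$ denotes the
number of $k$-dimensional cones of $\Sigma$ and $d=f_1$.

\begin{theorem}\label{Consequences}
Let $\Pi$ be an orbital Poisson structure on a smooth compact toric
variety $X(\Sigma)$.
\begin{enumerate}
\item[i)] $\dim H^1(X(\Sigma),\Pi)=n+d$. This equals $2n+1$ if and
only if $X(\Sigma)=\CP^n$.
\item[ii)] $\dim H^2(X(\Sigma),\Pi)=\binom n2+nd+f_2+e(\Pi)$, where
$e(\Pi)$ is the finite number defined in Notation \ref{Special}.
\item[iii)] $H^\bullet(X(\Sigma),\Pi)$ is finite dimensional if and
only if $H^{2n}(X(\Sigma),\Pi)$ is, and this happens if and only if
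$\HH_\lambda=0$ for all but finitely many $\lambda$.
\end{enumerate}
\end{theorem}

The shape of the answer can be seen in the plane, with
$\Pi=i|z|^2\del_{\zbar}\wedge\del_z$. Nakanishi \cite{Nakanishi} found
that the cohomology has dimensions $1,2,2$. Four of the five classes
make up the exterior algebra on $z\del_z$ and $\zbar\del_{\zbar}$, and
are fixed by the torus. The fifth is represented by
$i\del_{\zbar}\wedge\del_z$ and transforms by the character
$|z|^{-2}$. In higher dimensions many more characters occur. They are
selected by an arithmetic condition on $\Pi$, and their exponents need
not be integers. For example, the Poisson Betti numbers of
$(\CP^2,\Pi_\Sigma)$ turn out to be $1,5,16,24,15$, of which the
trivial character supplies $1,5,10,9,3$.

The closest work after \cite{Caine} is that of Caine and Givens
\cite{CaineGivens}. They classified the invariant structures of type
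$(1,1)$ and, in the generically non-degenerate case, computed $H^0$
and $H^1$ for \emph{polynomial} multi-vector fields on a chart $\C^n$.
They also found a chart of a Hirzebruch surface on which the
polynomial cohomology is infinite dimensional in degrees $3$ and $4$.
They proposed passing to smooth coefficients and then assembling the
charts by a Mayer-Vietoris argument. Those two steps are carried out
here.

Several other ingredients have precedents. The splitting of a diagonal
quadratic Poisson complex into Koszul complexes indexed by monomials
underlies Monnier's formal computation \cite{MonnierFormal}, and it is
used in the holomorphic and algebraic settings in \cite{Hong} and
\cite{LuMatviichuk}. Separating a smooth problem into formal and flat
parts is a standard device (cf. \cite{MonnierTwo}, \cite{Nakanishi}).
For holomorphic log symplectic manifolds with normal crossings,
Matviichuk, Pym and Schedler \cite{MPS} described Poisson cohomology
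through local systems on distinguished leaves. Section \ref{Local} has
a similar mechanism, and the number $e(\Pi)$ is an analogue of their
count of smoothable strata.

Finally, Witte \cite{Witte}, extending \cite{CavalcantiGualtieri},
computed the Lie algebroid cohomology of the elliptic tangent bundle
of a normal crossing divisor. For the toric boundary, its dimensions
are those of the factor of the trivial character in Theorem
\ref{Main}. Since Poisson vector fields preserve the ideal defined by
$\Pi^n$, part i) of Theorem \ref{Consequences} could also be derived
from his theorem. From degree two on, the two cohomologies differ in
general.

The following conventions are used. Functions and tensors are smooth
and complex valued unless they are called real, and $\mathcal V(U)$
denotes the complex of multi-vector fields on $U$ with the Poisson
differential $\delta$. Its cohomology is $H^\bullet(U,\Pi)\otimes\C$.
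The anchor is $\Pi^\#(\alpha)=\Pi(\alpha,\cdot)$, extended
multiplicatively to forms. A tensor is \emph{flat} along a set if it
vanishes there together with all of its derivatives. The
\emph{Poincar\'e polynomial} of a finite dimensional graded space $A$
is $\sum_s(\dim A^s)t^s$.

The paper is arranged as follows. Section \ref{Setup} fixes notation
and defines the presheaves $\HH_\lambda$. The cohomology of an affine
chart is computed in section \ref{Local}. Section \ref{Global} proves
Theorem \ref{Main} and part iii) of Theorem \ref{Consequences}, and
section \ref{LowDegrees} proves parts i) and ii). Sections
\ref{Surfaces} and \ref{Projective} treat surfaces and projective
spaces.

\section{Toric Poisson structures and their resonances}\label{Setup}

Let $T$ be a compact torus of dimension $n\ge1$, with cocharacter
lattice $\Lambda\subset\t$ and dual lattice $\Lambda^*\subset\t^*$.
Let $\Sigma$ be a finite fan in $\t$, each cone of which is generated
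by part of a basis of $\Lambda$, and let $u_1,\ldots,u_d$ be the
primitive generators of its rays. A cone is identified with the set
$\sigma\subset\{1,\ldots,d\}$ of labels of its rays, so that $\Sigma$
is a simplicial complex containing $\emptyset$. The variety
$X(\Sigma)$ is compact exactly when $\Sigma$ is complete. Its open
orbit is identified with $T_\C$. See \cite{Fulton} for these facts and
for the following ones.

\begin{notation}
Each cone $\sigma$ determines an orbit $O_\sigma$ and an affine open
set $U_\sigma=\bigcup_{\tau\subset\sigma}O_\tau$, with
$U_\sigma\cap U_\tau=U_{\sigma\cap\tau}$. Relabel so that
$\sigma=\{1,\ldots,k\}$ and complete $u_1,\ldots,u_k$ to a basis of
$\Lambda$. The dual basis gives \emph{adapted coordinates}
$w_1,\ldots,w_n$, in which $U_\sigma=\C^k\times(\C^\times)^{n-k}$ and
$O_\sigma=\{0\}\times(\C^\times)^{n-k}$. Write
$\sigma^\perp\subset\t_\C^*$ for the annihilator of
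$\{u_j\colon j\in\sigma\}$.
\end{notation}

\begin{notation}
For $u\in\t_\C$ with components $c_1,\ldots,c_n$ in such a basis, put
$v(u)=\sum c_jw_j\del_{w_j}$ and
$\vbar(u)=\sum c_j\wbar_j\del_{\wbar_j}$. These commuting vector
fields do not depend on the basis and are defined on all of
$X(\Sigma)$. They span a complex vector space $\g$ of dimension $2n$.
Set $v_j=v(u_j)$, $\vbar_j=\vbar(u_j)$ and
\[
\g_\sigma=\Span\{v_j,\vbar_j\colon j\in\sigma\}.
\]
The dual $\g^*$ is the space of invariant $1$-forms on $T_\C$. Its
elements are written $\lambda=(a,b)$ with $a,b\in\t_\C^*$, where
$\lambda(v(u))=\langle a,u\rangle$ and
$\lambda(\vbar(u))=\langle b,u\rangle$. Set
$a_j=\langle a,u_j\rangle$ and $b_j=\langle b,u_j\rangle$. Call
$\lambda$ a \emph{weight} if $a-b\in\Lambda^*$. This is the condition
for the existence of a smooth character
$\chi^\lambda\colon T_\C\to\C^\times$ with
$d\chi^\lambda=\chi^\lambda\lambda$.
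\end{notation}

As the open orbit is dense, a real invariant bi-vector field $\Pi$ is
a real element of $\ext^2\g$, and every such element is Poisson. The
differential $\delta$ is the Schouten bracket with $\Pi$. Its sign in
each degree does not affect the cohomology, and is chosen so that on
$T_\C$
\begin{equation}\label{delta}
\delta(f\eta)=\Pi^\#(df)\wedge\eta
\end{equation}
for functions $f$ and $\eta\in\ext\g$. The Lie derivatives along $\g$
commute with $\delta$.

\begin{prop}\label{Splitting}
The structure $\Pi$ is orbital if and only if it is non-degenerate on
the annihilator $\g_\sigma^\circ\subset\g^*$ for each
$\sigma\in\Sigma$. In that case $\Pi^\#\colon\g^*\to\g$ is invertible,
$\g=\h_\sigma\oplus\g_\sigma$ where
$\h_\sigma=\Pi^\#(\g_\sigma^\circ)$, and each $\mu\in\g^*$ is uniquely
a sum $\mu'+\mu''$ with $\Pi^\#\mu'\in\g_\sigma$ and
$\mu''\in\g_\sigma^\circ$.
\end{prop}

\begin{proof}
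At a point of $O_\sigma$, evaluation maps $\g$ onto the complexified
tangent space of $O_\sigma$ with kernel $\g_\sigma$. So $\Pi$ is
tangent to $O_\sigma$, and $\g_\sigma^\circ$ is the space of invariant
$1$-forms on $O_\sigma$. This gives the first claim. The case
$\sigma=\emptyset$ shows that $\Pi^\#$ is invertible. Finally, $\g^*$
is the direct sum of $\g_\sigma^\circ$ and its $\Pi$-orthogonal
complement, and that complement is $(\Pi^\#)^{-1}\g_\sigma$.
\end{proof}

Let $\Sigma$ be complete. Caine's structure is the image of
$\sum_\ell i|z_\ell|^2\del_{\zbar_\ell}\wedge\del_{z_\ell}$ under the
quotient map from an open subset of $\C^d$ to $X(\Sigma)$. This map
carries $z_\ell\del_{z_\ell}$ to $v_\ell$. Hence
\begin{equation}\label{PiSigma}
\Pi_\Sigma=\sum_{\ell=1}^d i\,\vbar_\ell\wedge v_\ell,\qquad
\Pi_\Sigma^\#(a,b)=i\,v(Bb)-i\,\vbar(Ba),
\end{equation}
where $Ba=\sum_\ell a_\ell u_\ell$. The symmetric form
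$\langle b,Ba\rangle=\sum_\ell a_\ell b_\ell$ is positive definite on
$\t^*$, and so it is non-degenerate on each $\sigma^\perp$. Since
$\g_\sigma^\circ=\sigma^\perp\oplus\sigma^\perp$, this recovers the
fact that $\Pi_\Sigma$ is orbital. From now on $\Pi$ is an arbitrary
orbital structure.

\begin{notation}
A weight $\lambda=(a,b)$ is \emph{admissible} on $\sigma$ if $a_j$ and
$b_j$ are integers $\ge-1$ for every $j\in\sigma$. The cones on which
$\lambda$ is admissible form a subfan $\Sigma_\lambda$. For
$\sigma\in\Sigma_\lambda$ let
\[
I=\{j\in\sigma\colon a_j=-1\},\qquad J=\{j\in\sigma\colon b_j=-1\}.
\]
Let $Z_{\lambda,\sigma}$ be the linearly independent set
$\{v_j\colon j\in I\}\cup\{\vbar_j\colon j\in J\}$, and let
$\zeta_{\lambda,\sigma}$ be the wedge product of its elements in some
order. The weight $\lambda$ is \emph{resonant} on $\sigma$ if it is
admissible there and
\[
\Pi^\#\lambda\in\Span Z_{\lambda,\sigma}.
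\]
A \emph{resonance} is a pair $(\lambda,\kappa)$ in which $\kappa$ is
minimal among the cones on which $\lambda$ is resonant.
\end{notation}

Admissibility ensures that $\chi^\lambda\zeta_{\lambda,\sigma}$
extends smoothly to $U_\sigma$, because $w_j^{-1}v_j=\del_{w_j}$ for
$j\in\sigma$. By (\ref{delta}), resonance says that this extension is
a cocycle. For $\Pi_\Sigma$ the condition reads
\begin{equation}\label{ResonanceB}
Ba\in\Span\{u_j\colon j\in J\}\quad\text{and}\quad
Bb\in\Span\{u_j\colon j\in I\}.
\end{equation}

\begin{prop}\label{Stars}
The set of cones on which $\lambda$ is resonant is the disjoint union,
over the resonances $(\lambda,\kappa)$, of the sets
$\{\sigma\in\Sigma_\lambda\colon\sigma\supset\kappa\}$.
\end{prop}

\begin{proof}
If $\kappa\subset\sigma\in\Sigma_\lambda$, then
$Z_{\lambda,\kappa}\subset Z_{\lambda,\sigma}$, so resonance on
$\kappa$ implies resonance on $\sigma$. Conversely, suppose that
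$\lambda$ is resonant on $\sigma$, and expand $\Pi^\#\lambda$ in terms
of $Z_{\lambda,\sigma}$. Let $\kappa$ be the set of $j$ such that
$v_j$ or $\vbar_j$ has a non-zero coefficient. Then $\lambda$ is
resonant on a face of $\sigma$ if and only if that face contains
$\kappa$.
\end{proof}

A \emph{presheaf} $\mathcal F$ on $\Sigma$ consists of vector spaces
$\mathcal F(\sigma)$ and transitive restriction maps
$\mathcal F(\sigma)\to\mathcal F(\tau)$ for $\tau\subset\sigma$. If
$\sigma_1,\ldots,\sigma_N$ are the maximal cones, then
$H^p(\Sigma,\mathcal F)$ denotes the cohomology of the \v Cech complex
\[
\check C^p(\mathcal F)=\bigoplus_{j_0<\dots<j_p}
\mathcal F(\sigma_{j_0}\cap\dots\cap\sigma_{j_p}).
\]

\begin{notation}\label{DefH}
Let $\rr_\sigma=\{\Pi^\#(a,a)\colon a\in\sigma^\perp\}\subset\h_\sigma$.
In adapted coordinates, this is the span of the Hamiltonian vector
fields of the functions $\log|w_j|^2$ with $j>|\sigma|$. Define
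\[
\HH_\lambda(\sigma)=
\begin{cases}
\zeta_{\lambda,\sigma}\wedge\ext(\g/\rr_\sigma)
 &\text{if $\lambda$ is resonant on $\sigma$,}\\
0&\text{otherwise,}
\end{cases}
\]
and let $\HH_\lambda^q(\sigma)$ be the part of exterior degree $q$. If
$\lambda$ is resonant on $\sigma$ and on its face $\tau$, restriction
is induced by the projection $\g/\rr_\sigma\to\g/\rr_\tau$. All other
restrictions are zero.
\end{notation}

By Proposition \ref{Stars}, $\HH_\lambda$ is a presheaf. It is the
direct sum of presheaves $\HH_{\lambda,\kappa}$, one for each
resonance $(\lambda,\kappa)$, supported on the cones of
$\Sigma_\lambda$ which contain $\kappa$. The space $\g/\rr_\sigma$ has
dimension $n+|\sigma|$ and $\g_\sigma$ injects into it. So, if
$\lambda$ is resonant on $\sigma$, the Poincar\'e polynomial of
$\HH_\lambda(\sigma)$ is
\begin{equation}\label{Stalk}
t^z(1+t)^{n+|\sigma|-z},\qquad z=|Z_{\lambda,\sigma}|.
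\end{equation}

\section{Poisson cohomology of an affine chart}\label{Local}

Fix a cone $\sigma=\{1,\ldots,k\}$ and adapted coordinates. The
complex $\mathcal V(U_\sigma)$ will be filtered by flatness along the
orbits, and only the closed orbit will contribute.

\begin{notation}
For $\tau\subset\sigma$ let
$Y_\tau=\{w\in U_\sigma\colon w_j=0\text{ for }j\in\tau\}$, so that
$U_\sigma=\C^\tau\times Y_\tau$. Let $\mathcal S_\tau$ be the space of
functions on $Y_\tau$ which are flat along $Y_\tau\setminus O_\tau$.
Let $\mathcal G_\tau$ be the space of formal multi-vector fields whose
components in the coordinate frame of $U_\sigma$ are power series in
$w_j,\wbar_j$ ($j\in\tau$) with coefficients in $\mathcal S_\tau$. Let
$F_s\subset\mathcal V(U_\sigma)$ be the subcomplex of fields which are
flat along every $O_\tau$ with $|\tau|\ge s$. Thus
\[
0=F_0\subset F_1\subset\dots\subset F_{k+1}=\mathcal V(U_\sigma).
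\]
\end{notation}

The differential $\delta$ and the Lie derivatives along $\g$ are
differential operators with polynomial coefficients. They therefore
act term by term on $\mathcal G_\tau$, compatibly with Taylor
expansion.

\begin{prop}\label{Borel}
Taylor expansion induces isomorphisms of complexes
\[
F_{s+1}/F_s\simeq\bigoplus_{\tau\subset\sigma,\ |\tau|=s}\mathcal G_\tau.
\]
\end{prop}

\begin{proof}
If $|\tau|=s$, then $Y_\tau\setminus O_\tau$ is a union of orbits of
cones with more than $s$ rays. So Taylor expansion maps $F_{s+1}$ into
the direct sum, and its kernel is $F_s$.

For surjectivity, consider one component $\sum c_\alpha(y)x^\alpha$ of
an element of $\mathcal G_\tau$, where $x$ denotes real coordinates on
$\C^\tau$. By a locally finite partition of unity on $Y_\tau$, one may
assume that the $c_\alpha$ are supported in a common compact set. Let
$\varphi$ be a compactly supported function equal to $1$ near $x=0$.
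As in the proof of Borel's lemma, the series
$\sum c_\alpha(y)x^\alpha\varphi(x/\epsilon_\alpha)$ converges with
all derivatives if the $\epsilon_\alpha>0$ decrease fast enough, and
its sum has the prescribed expansion. Each term is flat along the
hypersurfaces $\{w_j=0\}$ with $j\in\sigma\setminus\tau$, hence so is
the sum. These hypersurfaces contain every $O_{\tau'}$ with
$|\tau'|\ge s$ and $\tau'\ne\tau$. The resulting field therefore lies
in $F_{s+1}$ and maps to zero in the other summands.
\end{proof}

The space $\mathcal S_\tau$ is stable under multiplication by
$w_j^{\pm1}$ and $\wbar_j^{\pm1}$ for $j\notin\tau$. Substituting
$\del_{w_j}=w_j^{-1}(w_j\del_{w_j})$ and its conjugate for all $j$,
and collecting terms, gives
\begin{equation}\label{Product}
\mathcal G_\tau=\prod_\mu\mathcal G_{\tau,\mu},\qquad
\mathcal G_{\tau,\mu}=\chi^\mu\,\mathcal S_\tau\otimes
(\zeta_{\mu,\tau}\wedge\ext\g).
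\end{equation}
Here $\chi^\mu$ runs over the Laurent monomials in $w_j,\wbar_j$
($j\in\tau$) with all exponents $\ge-1$. The factor $\zeta_{\mu,\tau}$
records that an exponent $-1$ can occur only together with the
corresponding derivative. By (\ref{delta}),
\begin{equation}\label{deltamu}
\delta(\chi^\mu f\eta)=\chi^\mu\,\Pi^\#(df+f\mu)\wedge\eta,
\end{equation}
so (\ref{Product}) is a product of complexes. Each factor is also
stable under $\g$.

Write $\mu=\mu'+\mu''$ as in Proposition \ref{Splitting}, relative to
$\tau$, and put $\Omega_\tau=\mathcal S_\tau\otimes\ext\g_\tau^\circ$,
a space of differential forms on $O_\tau$. Since
$\g=\h_\tau\oplus\g_\tau$, the map
$\alpha\otimes\eta\mapsto\chi^\mu\,\Pi^\#(\alpha)\wedge\eta$ is
bijective, and by (\ref{deltamu}) it is an isomorphism of complexes
\begin{equation}\label{Tensor}
(\Omega_\tau,\ d+\mu''\wedge)\otimes
(\zeta_{\mu,\tau}\wedge\ext\g_\tau,\ \Pi^\#\mu'\wedge)
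\ \simeq\ \mathcal G_{\tau,\mu}.
\end{equation}

\begin{prop}\label{Flat}
If $\tau\ne\sigma$, then $\mathcal G_\tau$ is acyclic.
\end{prop}

\begin{proof}
Cohomology commutes with products, so it is enough to show that the
first factor in (\ref{Tensor}) is acyclic. Choose
$j\in\sigma\setminus\tau$, and let $E=v_j+\vbar_j$ and $c=\mu''(E)$.
Contraction with $E$ preserves $\Omega_\tau$, and its anticommutator
with $d+\mu''\wedge$ is $\mathcal L_E+c$. As $\mathcal L_E$ annihilates
$\g_\tau^\circ$, this operator acts by $E+c$ on the coefficients. For
$f\in\mathcal S_\tau$ set
\[
(Kf)(w)=\int_0^1x^{c-1}f(w_1,\ldots,xw_j,\ldots,w_n)\,dx.
\]
Every derivative of $f$ is $O(|w_j|^N)$ for all $N$, uniformly on
compact sets. Hence the integral converges for every $c\in\C$, it may
be differentiated under the integral sign, and $Kf\in\mathcal S_\tau$.
Both $(E+c)Kf$ and $K(E+c)f$ equal
\[
\int_0^1\frac{d}{dx}\bigl(x^cf(w_1,\ldots,xw_j,\ldots,w_n)\bigr)\,dx=f.
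\]
Thus $\mathcal L_E+c$ is an automorphism of the complex which is
homotopic to zero, and the cohomology vanishes.
\end{proof}

\begin{theorem}\label{Chart}
There is an isomorphism
\[
H^\bullet(\mathcal V(U_\sigma))\simeq\prod_\lambda\HH_\lambda(\sigma)
\]
under which each $\xi\in\g$ acts componentwise, by $\lambda(\xi)$ on
the factor $\lambda$. If $\lambda$ is resonant on $\sigma$ and
$\eta\in\zeta_{\lambda,\sigma}\wedge\ext\g$, then the class of
$\chi^\lambda\eta$ corresponds to the image of $\eta$ in
$\HH_\lambda(\sigma)$.
\end{theorem}

\begin{proof}
By Propositions \ref{Borel} and \ref{Flat}, $F_k$ is acyclic and
$\mathcal V(U_\sigma)\to\mathcal G_\sigma$ is a quasi-isomorphism. It
remains to compute the two factors of (\ref{Tensor}) for
$\tau=\sigma$.

Up to a shift, the second factor is the exterior algebra of
$\g_\sigma/\Span Z_{\mu,\sigma}$, with multiplication by the class of
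$\Pi^\#\mu'$ as differential. It is acyclic if that class is non-zero,
and has zero differential otherwise.

In the first factor, $\Omega_\sigma$ consists of all forms on
$O_\sigma\simeq(\C^\times)^{n-k}$, so this complex computes the
cohomology of a local system of rank one. By the K\"unneth formula the
cohomology vanishes unless the monodromy is trivial, that is, unless
$\mu''$ is a weight. In that case multiplication by $\chi^{-\mu''}$
identifies the ordinary de Rham complex with the first factor. The de
Rham cohomology of $O_\sigma$ is the exterior algebra on the quotient
of $\g_\sigma^\circ$ by the exact forms $(a,a)$, $a\in\sigma^\perp$.
The map $\Pi^\#$ identifies it with $\ext(\h_\sigma/\rr_\sigma)$.

Now $\mu$ is a weight, and $\lambda=\mu'=\mu-\mu''$ agrees with $\mu$
on $\g_\sigma$. So $\mathcal G_{\sigma,\mu}$ is acyclic unless
$\lambda$ is a weight which is resonant on $\sigma$. If it is, the
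cohomology is
\[
\ext(\h_\sigma/\rr_\sigma)\otimes
(\zeta_{\lambda,\sigma}\wedge\ext\g_\sigma)=\HH_\lambda(\sigma),
\]
represented by the fields $\chi^\mu\chi^{-\mu''}\eta=\chi^\lambda\eta$.
On these, $\xi$ acts by $\lambda(\xi)$. Conversely, a weight $\lambda$
which is resonant on $\sigma$ has $\Pi^\#\lambda\in\g_\sigma$. It is
therefore $\mu'$ for exactly one $\mu$ in (\ref{Product}), the one
that agrees with $\lambda$ on $\g_\sigma$.
\end{proof}

\section{Poisson cohomology of $(X(\Sigma),\Pi)$}\label{Global}

The charts will be assembled with the Mayer-Vietoris spectral
sequence. The products in Theorem \ref{Chart} may be infinite, and the
next observation allows their factors to be treated one at a time.

\begin{prop}\label{Diagonal}
Let $A=\prod_\lambda A_\lambda$ and $A'=\prod_\lambda A'_\lambda$,
where $\g$ acts componentwise, through $\lambda$ on the factors
indexed by $\lambda$. Every linear map $A\to A'$ commuting with $\g$
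is a product of maps $A_\lambda\to A'_\lambda$.
\end{prop}

\begin{proof}
Let $\xi_1,\ldots,\xi_{2n}$ be a basis of $\g$. Then
\[
A_\lambda=\bigcap_j\ker(\xi_j-\lambda(\xi_j)),\qquad
\prod_{\mu\ne\lambda}A_\mu=\sum_j(\xi_j-\lambda(\xi_j))A.
\]
For the second equality, sort the $\mu\ne\lambda$ into $2n$ classes
according to the first $j$ with $\mu(\xi_j)\ne\lambda(\xi_j)$. The
operator $\xi_j-\lambda(\xi_j)$ is invertible on the product over the
$j$th class. The same formulas hold for $A'$. Hence the map respects
the decomposition $A_\lambda\oplus\prod_{\mu\ne\lambda}A_\mu$ for
every $\lambda$, which is the claim.
\end{proof}

\begin{notation}
Let $\mathcal A_\sigma$ be the algebra of polynomials in the functions
$\log|w_j|^2$, $j>|\sigma|$. It does not depend on the adapted
coordinates, and $\mathcal A_\sigma\subset\mathcal A_\tau$ for
$\tau\subset\sigma$. For a weight $\lambda$, put
\[
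\mathcal P_\lambda(\sigma)=\chi^\lambda\mathcal A_\sigma\otimes
(\zeta_{\lambda,\sigma}\wedge\ext\g)\subset\mathcal V(U_\sigma)
\]
if $\sigma\in\Sigma_\lambda$, and $\mathcal P_\lambda(\sigma)=0$
otherwise. These spaces are preserved by $\delta$ and by restriction.
If $\lambda$ is resonant on $\sigma$, let
$\varepsilon\colon\mathcal P_\lambda(\sigma)\to\HH_\lambda(\sigma)$ be
evaluation at $1\in T_\C$ followed by reduction modulo $\rr_\sigma$.
Otherwise let $\varepsilon=0$.
\end{notation}

\begin{prop}\label{Formal}
Give $\HH_\lambda$ the zero differential. Then
$\varepsilon\colon\mathcal P_\lambda\to\HH_\lambda$ is a map of
presheaves of complexes, and it is a quasi-isomorphism on each cone.
\end{prop}

\begin{proof}
Compatibility with restriction from $\sigma$ to $\tau$ is vacuous
unless $\lambda$ is admissible on $\sigma$ and resonant on $\tau$. In
that case $\lambda$ is resonant on both cones, and both composites are
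evaluation at $1$ followed by reduction modulo $\rr_\tau$.

Let $\sigma\in\Sigma_\lambda$. For $f\in\mathcal A_\sigma$ and
$\eta\in\zeta_{\lambda,\sigma}\wedge\ext\g$,
\[
\delta(\chi^\lambda f\eta)=\chi^\lambda f\,\Pi^\#\lambda\wedge\eta
+\chi^\lambda\,\Pi^\#(df)\wedge\eta.
\]
The second term lowers the polynomial degree. If $\lambda$ is not
resonant on $\sigma$, multiplication by $\Pi^\#\lambda$ is exact on
$\zeta_{\lambda,\sigma}\wedge\ext\g$. Induction on the polynomial
degree then shows that every cocycle is a coboundary.

If $\lambda$ is resonant on $\sigma$, the first term vanishes. Choose
a complement $\mathfrak c\supset\g_\sigma$ to $\rr_\sigma$ in $\g$.
Then $\mathcal P_\lambda(\sigma)$ is the tensor product of
$\zeta_{\lambda,\sigma}\wedge\ext\mathfrak c\simeq\HH_\lambda(\sigma)$
with $\mathcal A_\sigma\otimes\ext\rr_\sigma$. The latter is the
polynomial de Rham complex in $n-|\sigma|$ variables, and
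$\varepsilon$ is induced by its augmentation at the origin. The
Poincar\'e lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Regard $\sigma\mapsto\mathcal V(U_\sigma)$ as a presheaf of complexes.
By a partition of unity, the double complex $\check C(\mathcal V)$
computes the cohomology of $\mathcal V(X(\Sigma))$ (cf.
\cite[\S8]{BottTu}). By Theorem \ref{Chart}, its spectral sequence has
\[
E_1^{p,q}=\prod_\lambda\check C^p(\HH_\lambda^q),
\]
and all of its differentials $d_r$ commute with $\g$.

Let $E_r(\lambda)$ be the spectral sequence of
$\check C(\mathcal P_\lambda)$. By Proposition \ref{Formal} it agrees,
from the first page on, with that of $\check C(\HH_\lambda)$. The
latter double complex has zero vertical differential. Hence
$E_2^{p,q}(\lambda)=H^p(\Sigma,\HH_\lambda^q)$, and the differentials
of $E_r(\lambda)$ vanish for $r\ge2$.

The inclusion $\mathcal P_\lambda\subset\mathcal V$ gives a map of
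spectral sequences $E_r(\lambda)\to E_r$. By the last statement of
Theorem \ref{Chart}, on the first page this is the inclusion of the
factor $\lambda$. By Proposition \ref{Diagonal}, $d_1$ is the product
of its restrictions to the factors, so
$E_2=\prod_\lambda E_2(\lambda)$. Suppose that $r\ge2$ and
$E_r=\prod_\lambda E_r(\lambda)$. Then $d_r$ vanishes on each factor,
and so $d_r=0$ by Proposition \ref{Diagonal}. By induction
$E_\infty=E_2$. The double complex is bounded, so the theorem follows.
\end{proof}

For the rest of the paper $\Sigma$ is complete. The \v Cech complex
can then be replaced by a smaller one. This is a standard fact about
sheaves on fans (cf. \cite{BresslerLunts}), and a short proof is
included.

\begin{prop}\label{Cellular}
For a presheaf $\mathcal F$, the spaces $H^p(\Sigma,\mathcal F)$ are
the cohomology of the complex
\[
C^p(\mathcal F)=\bigoplus_{|\sigma|=n-p}\mathcal F(\sigma),\qquad
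\del x=\sum_{j\in\sigma}(-1)^{|\{\ell\in\sigma\colon\ell<j\}|}\,
x|_{\sigma\setminus\{j\}}\quad(x\in\mathcal F(\sigma)).
\]
\end{prop}

\begin{proof}
Both $\check C$ and $C$ are exact functors of $\mathcal F$. Orient
$\t$. Multiplying the component at each maximal cone by the
orientation sign of its ordered generators gives a natural map
$H^0(\Sigma,\mathcal F)\to H^0(C(\mathcal F))$.

For $\rho\in\Sigma$, let $\mathcal I_\rho$ be the presheaf equal to
$\C$ on the cones containing $\rho$, with identity maps between them,
and zero elsewhere. Then $\check C(\mathcal I_\rho)$ is the cochain
complex of a simplex. The complex $C(\mathcal I_\rho)$ is the
augmented chain complex of the link of $\rho$, which is a sphere of
dimension $n-|\rho|-1$. Both have cohomology $\C$ in degree $p=0$
only, and the natural map is an isomorphism. Every $\mathcal F$
embeds, by its restriction maps, in
$\bigoplus_\rho\mathcal I_\rho\otimes\mathcal F(\rho)$. Left exactness
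now gives the claim for $p=0$, and dimension shifting gives it for all
$p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Consequences} iii)]
Each factor in Theorem \ref{Main} is finite dimensional. So it
suffices to show that each non-zero $\HH_\lambda$ contributes to
degree $2n$. Let $\sigma$ be maximal among the cones on which
$\lambda$ is resonant, and let $q=n+|\sigma|$. By (\ref{Stalk}),
$\HH_\lambda^q(\sigma)$ is a line and $\HH_\lambda^q$ vanishes on the
proper faces of $\sigma$. It also vanishes on the cones which strictly
contain $\sigma$. The line is therefore a direct summand of the
complex $C(\HH_\lambda^q)$. It lies in degree $p=n-|\sigma|$, and
$p+q=2n$.
\end{proof}

\begin{notation}
The \emph{contribution} of a resonance $(\lambda,\kappa)$ is
\[
P_{\lambda,\kappa}(t)=\sum_{p,q}
\dim H^p(\Sigma,\HH^q_{\lambda,\kappa})\,t^{p+q}.
\]
The resonance is \emph{tame} if
$Z_{\lambda,\sigma}=Z_{\lambda,\kappa}$ for all
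$\sigma\in\Sigma_\lambda$ containing $\kappa$. Write
$\lk_\lambda\rho$ for the link of $\rho$ in the simplicial complex
$\Sigma_\lambda$. Reduced homology has complex coefficients, and a
link with no vertices has $\widetilde H_{-1}=\C$.
\end{notation}

When there are finitely many resonances, the sum of their
contributions is the Poincar\'e polynomial of
$H^\bullet(X(\Sigma),\Pi)$. Tame contributions are given by a formula
in the style of Hochster's formulas for face rings.

\begin{prop}\label{Tame}
If $(\lambda,\kappa)$ is tame and $z=|Z_{\lambda,\kappa}|$, then
\[
P_{\lambda,\kappa}(t)=t^z(1+t)^{n+|\kappa|-z}
\sum_{\kappa\subset\rho\in\Sigma_\lambda}\ \sum_{s\ge0}
\dim\widetilde H_{s-1}(\lk_\lambda\rho)\,t^{n-|\kappa|-s}.
\]
In particular, the weight zero contributes
$(1+t)^n\sum_{k=0}^nf_kt^k$.
\end{prop}

\begin{proof}
Map $\g$ to $W=\t_\C^*\oplus\C^d$ by
\[
\Pi^\#(a,b)\mapsto(a-b;\ a_1+b_1,\ldots,a_d+b_d).
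\]
Let $\C^{\sigma^c}\subset W$ be the span of the standard vectors
$e_\ell$ with $\ell\notin\sigma$. The composite $\g\to W/\C^{\sigma^c}$
has kernel $\rr_\sigma$. By a dimension count it induces an
isomorphism $\g/\rr_\sigma\simeq W/\C^{\sigma^c}$, and these
isomorphisms commute with restriction. The image of
$Z_{\lambda,\kappa}$ is independent modulo $\C^{\kappa^c}$, so one can
write
\[
W=\Span Z_{\lambda,\kappa}\oplus W'\oplus\C^{\kappa^c},\qquad
\dim W'=n+|\kappa|-z.
\]
By tameness, for $\kappa\subset\sigma\in\Sigma_\lambda$,
\[
\HH_{\lambda,\kappa}(\sigma)=(\zeta_{\lambda,\kappa}\wedge\ext W')
\otimes\ext\C^{\sigma\setminus\kappa}.
\]
Restriction between such cones is the identity on the first factor and
sets the discarded $e_\ell$ to zero in the second.

The second factor is thus a direct sum of presheaves, one for each
cone $\rho$ with $\kappa\subset\rho\in\Sigma_\lambda$, spanned by the
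product of the $e_\ell$ with $\ell\in\rho\setminus\kappa$. This
summand has exterior degree $|\rho|-|\kappa|$ and equals $\C$ on the
cones of $\Sigma_\lambda$ containing $\rho$. Its complex $C$ is the
augmented chain complex of $\lk_\lambda\rho$, with the simplices on
$s$ vertices in degree $p=n-|\rho|-s$. Their total degree is
$n-|\kappa|-s$, which proves the formula.

For $\lambda=0$ the only resonance is $(0,\emptyset)$. It is tame,
$z=0$, and $\Sigma_\lambda=\Sigma$. The link of $\rho$ is a sphere of
dimension $n-|\rho|-1$, so $\rho$ adds $t^{|\rho|}$ to the sum.
\end{proof}

\section{The modular class, $H^1$ and $H^2$}\label{LowDegrees}

\begin{prop}\label{AtLeastTwo}
If $\lambda\ne0$ is resonant on $\sigma$, then
$|Z_{\lambda,\sigma}|\ge2$. If equality holds, then $\lambda$ is
determined by the set $Z_{\lambda,\sigma}$.
\end{prop}

\begin{proof}
Write $\Pi^\#\lambda=\sum c_\xi\xi$, summed over
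$\xi\in Z_{\lambda,\sigma}$. The coefficients are not all zero. Their
sum is zero, because $\lambda(\Pi^\#\lambda)=0$ and $\lambda(\xi)=-1$
for each $\xi$. So there are at least two terms. If
$Z_{\lambda,\sigma}=\{\xi,\xi'\}$, then $\Pi^\#\lambda$ is a multiple
of $\xi-\xi'$, and the condition $\lambda(\xi)=-1$ fixes the multiple.
\end{proof}

\begin{notation}\label{Special}
A resonance $(\lambda,\kappa)$ is \emph{special} if
$|Z_{\lambda,\kappa}|=2$ and $a_\ell,b_\ell\in\Z_{\ge0}$ for every
$\ell\notin\kappa$ with $\kappa\cup\{\ell\}\in\Sigma$. Let $e(\Pi)$ be
the number of special resonances. It is finite by Proposition
\ref{AtLeastTwo}.
\end{notation}

\begin{proof}[Proof of Theorem \ref{Consequences} i) and ii)]
By Proposition \ref{Tame}, the weight zero contributes $n+d$ in degree
one and $\binom n2+nd+f_2$ in degree two. If $\lambda\ne0$, then
$\HH_\lambda^0=\HH_\lambda^1=0$ by Proposition \ref{AtLeastTwo}. Hence
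$\dim H^1=n+d$. A complete smooth fan has at least $n+1$ rays, with
equality only for the fan of $\CP^n$. This proves i).

In degree two, a resonance $(\lambda,\kappa)$ with $\lambda\ne0$
contributes only $H^0(\Sigma,\HH^2_{\lambda,\kappa})$, which vanishes
unless $|Z_{\lambda,\kappa}|=2$. In that case
$\HH^2_{\lambda,\kappa}(\sigma)$ is the line spanned by
$\zeta_{\lambda,\kappa}$ if $\sigma\supset\kappa$ and
$a_\ell,b_\ell\in\Z_{\ge0}$ for all $\ell\in\sigma\setminus\kappa$. It
is zero otherwise. If the resonance is special, this presheaf is
$\mathcal I_\kappa$ and $H^0=\C$. If not, it vanishes on some maximal
cone containing $\kappa$. The components of a $0$-cocycle at the
maximal cones containing $\kappa$ have a common restriction to
$\kappa$, which must then be zero. These restriction maps are
injective, so $H^0=0$. This proves ii).
\end{proof}

Generators of $H^1$ can be written down. Let $w_1,\ldots,w_n$ be
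adapted coordinates on $T_\C$. For each ray $\ell$, let $s_\ell$ be
the canonical section of the line bundle of the divisor
$\overline{O_{\{\ell\}}}$, and choose a Hermitian metric on that
bundle.

\begin{corollary}
The vector fields $\Theta_j=\Pi^\#(d\arg w_j)$, $1\le j\le n$, and
$\Xi_\ell=\Pi^\#(d\log\|s_\ell\|^2)$, $1\le\ell\le d$, represent a
basis of $H^1(X(\Sigma),\Pi)$. With the sign convention of
\cite{Caine}, the modular class is $-\sum_\ell[\Xi_\ell]$.
\end{corollary}

\begin{proof}
On each chart, each of these fields is an element of $\g$ plus a
Hamiltonian field. So they are smooth Poisson vector fields. Suppose
that $\sum c_j\Theta_j+\sum c'_\ell\Xi_\ell=\Pi^\#(df)$. Then
$\sum c_j\,d\arg w_j$ is exact on $T_\C$, so all $c_j$ vanish. It
follows that $\sum c'_\ell\log\|s_\ell\|^2$ differs from $f$ by a
constant and is bounded. Approaching a point of $O_{\{\ell\}}$ gives
$c'_\ell=0$. The $n+d$ classes are thus independent, and they form a
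basis.

The modular vector field of a volume form is $-\Pi^\#(d\log|\phi|)$,
where $\phi$ is the pairing of that form with $\Pi^n$ (cf.
\cite{Caine}). Since $\Pi^n$ spans $\ext^{2n}\g$, the function
$|\phi|$ is $\prod_\ell\|s_\ell\|^2$ times a smooth positive function.
\end{proof}

For Caine's structure, $e(\Pi_\Sigma)$ can be read from the Gram
matrix of the rays.

\begin{notation}
Let $Q_{jk}=\langle B^{-1}u_j,u_k\rangle$, with $B$ as in
(\ref{PiSigma}). An ordered pair $(j,k)$, where $j=k$ is allowed, is
\emph{special} if $\{j,k\}\in\Sigma$, $Q_{jk}\ne0$, and every $\ell$
with $\{j,k,\ell\}\in\Sigma$ satisfies
\[
-Q_{k\ell}/Q_{jk}\in\Z_{\ge0}\ \text{ if }\ell\ne j,\qquad
-Q_{j\ell}/Q_{jk}\in\Z_{\ge0}\ \text{ if }\ell\ne k.
\]
\end{notation}

\begin{prop}\label{Pairs}
The special resonances of $\Pi_\Sigma$ are in bijection with the
special pairs $(j,k)$. The cone of the resonance is $\{j,k\}$.
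\end{prop}

\begin{proof}
Let $(\lambda,\kappa)$ be a resonance with $|I|+|J|=2$. If $J$ were
empty, (\ref{ResonanceB}) would give $a=0$ and so $I=\emptyset$. The
same holds with $I$ and $J$ exchanged. Hence $I=\{j\}$ and $J=\{k\}$,
and $\kappa=\{j,k\}$ by minimality. Now (\ref{ResonanceB}) and
$a_j=b_k=-1$ force $Q_{jk}\ne0$ and
\[
a=-B^{-1}u_k/Q_{jk},\qquad b=-B^{-1}u_j/Q_{jk}.
\]
If the resonance is special, then so is the pair. Conversely, for a
special pair these formulas define $a$ and $b$ which are integral on
the generators of a maximal cone containing $\{j,k\}$. So $(a,b)$ is a
weight, and it forms a special resonance with $\{j,k\}$.
\end{proof}

\section{Poisson cohomology of toric surfaces}\label{Surfaces}

Let $n=2$, so that $f_1=f_2=d$. Two distinct rays are \emph{adjacent}
if they span a cone.

\begin{theorem}\label{SurfaceTheorem}
Let $X(\Sigma)$ be a smooth compact toric surface and let $e$ be the
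number of special pairs. The spaces $H^0$, $H^1$ and $H^2$ of
$(X(\Sigma),\Pi_\Sigma)$ have dimensions $1$, $d+2$ and $3d+1+e$.
Moreover:
\begin{enumerate}
\item[i)] if $Q_{jk}=Q_{jj}$ for some adjacent rays $j$ and $k$, then
$H^3$ and $H^4$ are infinite dimensional;
\item[ii)] otherwise, $\dim H^3=4d+2e$ and $\dim H^4=3d+e$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement follows from section \ref{LowDegrees}. For the
rest, the resonances with $\lambda\ne0$ are listed. If $\kappa=\{j\}$,
then $I=J=\{j\}$ by Proposition \ref{AtLeastTwo}. So each ray carries
exactly one resonance, with weight $\lambda_j$ given by
$a=b=-B^{-1}u_j/Q_{jj}$. If $|\kappa|=2$, then
$\HH_{\lambda,\kappa}$ is supported on $\kappa$ alone, and it
contributes $t^z(1+t)^{4-z}$ with $z=|I|+|J|\in\{2,3,4\}$.

Suppose that $Q_{jk}=Q_{jj}$ with $j,k$ adjacent. For each integer
$s\ge0$, define a weight by $a_j=b_j=b_k=-1$ and $a_k=s$. Then
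$b=-B^{-1}u_j/Q_{jj}$, so (\ref{ResonanceB}) holds on $\{j,k\}$ with
$I=\{j\}$ and $J=\{j,k\}$. Since $a\ne b$, this weight is none of $0$,
$\lambda_j$, $\lambda_k$, and so the cone is minimal. Each of these
infinitely many resonances contributes $t^3+t^4$. This proves i).

Now suppose that $Q_{jk}\ne Q_{jj}$ for all adjacent $j,k$. Then
$\lambda_j$ has $a_k=b_k\ne-1$ on both rays $k$ adjacent to $j$, so
its resonance is tame. It is admissible on none, one or both of these
rays, and the last case occurs exactly when $(j,j)$ is special. The
double sum in Proposition \ref{Tame} is $t$, $t$ or $1+2t$,
respectively. So the resonance contributes $t^3(1+t)$, plus
$t^2(1+t)^2$ if $(j,j)$ is special.

Let $\kappa=\{j,k\}$ be a maximal cone. Its resonances with $z=2$ are
automatically special, and each contributes $t^2(1+t)^2$. If $z=3$,
then by symmetry one may take $I=\{j\}$ and $J=\{j,k\}$. This makes
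$b$ a multiple of $B^{-1}u_j$ with $b_j=b_k=-1$, contrary to the
hypothesis. There is one weight with $z=4$. It is resonant on $\kappa$
and differs from $0$, $\lambda_j$ and $\lambda_k$, so it gives a
resonance contributing $t^4$. The sum of all contributions, including
that of the weight zero, is
\[
(1+t)^2(1+dt+dt^2)+d\,t^3(1+t)+d\,t^4+e\,t^2(1+t)^2.
\]
Expanding this proves ii).
\end{proof}

\begin{corollary}
On the Hirzebruch surface $\mathbb F_m$, the dimensions of the Poisson
cohomology of $\Pi_\Sigma$ are as follows.
\[
\begin{array}{l|ccccc}
 &H^0&H^1&H^2&H^3&H^4\\ \hline
m=0,1&1&6&17&24&16\\
m=2&1&6&18&\infty&\infty\\
m\ge3\text{ odd}&1&6&13&16&12\\
m\ge4\text{ even}&1&6&14&18&13
\end{array}
\]
\end{corollary}

\begin{proof}
The rays, in cyclic order, are generated by $(1,0)$, $(0,1)$, $(-1,0)$
and $(m,-1)$. Thus
$B=\left(\begin{smallmatrix}m^2+2&-m\\-m&2\end{smallmatrix}\right)$.
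Up to the common factor $1/(m^2+4)$,
\[
Q_{11}=Q_{33}=2,\quad Q_{22}=Q_{44}=m^2+2,\quad
Q_{12}=Q_{14}=m,\quad Q_{23}=Q_{34}=-m.
\]
Case i) of the theorem occurs only for $m=2$. For $m=0$ the special
pairs are the four pairs $(j,j)$. For $m>0$, the pair $(3,3)$ is
special exactly when $m$ is even. The pairs $(2,3)$, $(3,2)$, $(3,4)$
and $(4,3)$ are special exactly when $m$ is $1$ or $2$, and there are
no others.
\end{proof}

The row $m=2$ shows that the infinite dimensionality found in
\cite{CaineGivens} for polynomial fields on one chart persists for
smooth fields on the compact surface.

\section{Poisson cohomology of $(\CP^n,\Pi_\Sigma)$}\label{Projective}

The fan of $\CP^n$ has $n+1$ rays, subject to the single relation
$u_1+\dots+u_{n+1}=0$, and its cones are the proper subsets of
$\{1,\ldots,n+1\}$. An element $a\in\t_\C^*$ is the same as a vector
$(a_1,\ldots,a_{n+1})$ with sum zero. Since $Ba=\sum a_\ell u_\ell$,
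condition (\ref{ResonanceB}) says that $a$ is constant off $J$ and $b$
is constant off $I$.

\begin{prop}\label{List}
The resonances $(\lambda,\kappa)$ of $(\CP^n,\Pi_\Sigma)$ are of the
following two kinds, where $\kappa$ is a cone, $k=|\kappa|$ and
$m=n+1-k$.
\begin{enumerate}
\item[i)] The vectors $a$ and $b$ both equal $-1$ on $\kappa$ and
$k/m$ off $\kappa$.
\item[ii)] The cone $\kappa$ is a disjoint union of non-empty sets $S$
and $S'$. The vector $a$ has non-negative integer entries on $S$ and
equals $-1$ off $S$. The same holds for $b$ and $S'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda$ be resonant on some cone. If $I=J$, then $\lambda$ has
the form i) with $\kappa=I$. Otherwise one may assume by symmetry that
$S'=I\setminus J$ is non-empty. The constant value of $a$ off $J$ is
then $-1$. So $a$ equals $-1$ off $S=J\setminus I$, and it has
non-negative integer entries on $S$. As the entries sum to zero, $S$
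is non-empty. The same argument now applies to $b$, giving the form
ii).

Conversely, each listed weight is resonant on $\kappa$. By the
relation among the rays, $Ba=Bb=-\frac{n+1}{m}\sum_{j\in\kappa}u_j$ in
case i). In case ii), $Ba=\sum_{j\in S}(a_j+1)u_j$ and
$Bb=\sum_{j\in S'}(b_j+1)u_j$. Every ray of $\kappa$ occurs in these
expansions, so $\kappa$ is minimal.
\end{proof}

\begin{notation}
For $1\le m\le n+1$ and $2\le k\le n$, let
\[
g_m(t)=\begin{cases}(1+t)^m-t^m&\text{if $m$ divides $n+1$,}\\
t^{m-1}&\text{otherwise,}\end{cases}
\]
\[
h_m(t)=\sum_{s=0}^m\binom ms\binom{s}{\lfloor s/2\rfloor}t^s,\qquad
c_k=\sum_{j=1}^{k-1}\binom kj\binom n{j-1}\binom n{k-j-1}.
\]
\end{notation}

\begin{theorem}
The Poisson cohomology of $(\CP^n,\Pi_\Sigma)$ is finite dimensional,
with Poincar\'e polynomial
\[
\sum_{k=0}^n\binom{n+1}{k}t^{2k}(1+t)^{n-k}g_{n+1-k}(t)
+\sum_{k=2}^n\binom{n+1}{k}c_k\,t^n(1+t)^{k-1}h_{n+1-k}(t).
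\]
\end{theorem}

\begin{proof}
There are $\binom{n+1}{k}$ cones $\kappa$ with $k$ rays. Fix one and
put $m=n+1-k$. Its resonance of the first kind is tame, with $z=2k$,
because $k/m\ne-1$. If $m$ divides $n+1$, then $k/m$ is an integer and
$\Sigma_\lambda=\Sigma$. All links are then spheres, and the double
sum in Proposition \ref{Tame} is
$\sum_{\rho\supset\kappa}t^{|\rho|-k}=(1+t)^m-t^m$. Otherwise $\kappa$
is maximal in $\Sigma_\lambda$ and the double sum is $t^{m-1}$. This
accounts for the first sum in the theorem.

For resonances of the second kind with a given set $S$ of size $j$,
the numbers $a_\ell+1$ ($\ell\in S$) are positive integers with sum
$n+1$. They can be chosen in $\binom n{j-1}$ ways. Counting the
choices of $b$ in the same way shows that $\kappa$ carries $c_k$ such
resonances. It remains to show that each contributes
$t^n(1+t)^{k-1}h_m(t)$. They are not tame when $m>1$, so the complex
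of Proposition \ref{Cellular} is computed directly.

Let $L$ be the complement of $\kappa$, and label the rays so that $L$
comes first. The support of $\HH_{\lambda,\kappa}$ consists of the
cones $\sigma=\kappa\cup\rho$ with $\rho\subsetneq L$. For $\ell\in L$
put $D_\ell=v_\ell+\vbar_\ell$ and $R_\ell=i(v_\ell-\vbar_\ell)$. For
$A\subset L$, let $D_A$ and $R_A$ denote the wedge products over $A$
in increasing order. Then $\zeta_{\lambda,\sigma}$ is a non-zero
multiple of $\zeta_{\lambda,\kappa}\wedge R_\rho\wedge D_\rho$, and by
(\ref{PiSigma})
\[
\rr_\sigma=\Span\{R_\ell-R_{\ell'}\colon\ell,\ell'\in L\setminus\rho\}.
\]
The set $Z_{\lambda,\kappa}$ consists of the $v_j$ with $j\in S'$ and
the $\vbar_j$ with $j\in S$. As $S'\cup L$ and $S\cup L$ are proper
subsets of the rays, there is a decomposition
\[
\g=\Span Z_{\lambda,\kappa}\oplus
\Span\{D_\ell,R_\ell\colon\ell\in L\}\oplus W',\qquad\dim W'=k-2.
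\]
Let $R$ be the common image in $\g/\rr_\sigma$ of the $R_\ell$ with
$\ell\in L\setminus\rho$. Then $\HH_{\lambda,\kappa}(\sigma)$ is the
tensor product of the fixed space
$\zeta_{\lambda,\kappa}\wedge\ext W'$ with the space having the basis
\[
x_{A,\rho}=R_\rho\wedge D_A,\qquad
y_{A,\rho}=R\wedge R_\rho\wedge D_A\qquad(\rho\subset A\subset L).
\]
Counting the degree $k$ of $\zeta_{\lambda,\kappa}$ and the degree
$p=n-k-|\rho|$, these elements have total degrees $n+|A|$ and
$n+|A|+1$.

Removing a ray of $\kappa$ from $\sigma$ gives the zero restriction.
Removing $j\in\rho$ sends $R_j$ to $R$. The sign produced by moving
$R_j$ to the front of $R_\rho$ cancels the sign in $\del$. Hence
\[
\del x_{A,\rho}=\sum_{j\in\rho}y_{A,\rho\setminus\{j\}},\qquad
\del y_{A,\rho}=0.
\]
For fixed $A$, this is the two-term complex defined by the
endomorphism
$\mathsf d\colon[\rho]\mapsto\sum_{j\in\rho}[\rho\setminus\{j\}]$ of
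the space spanned by the subsets $\rho\subset A$ other than $L$.

Let $s=|A|$. The span of all subsets of $A$ is the representation
$(\C^2)^{\otimes s}$ of $\mathfrak{sl}_2$, with $\mathsf d$ as its
lowering operator (a classical observation, cf. \cite{Proctor}). The
dimension of $\ker\mathsf d$ is the number of irreducible summands.
This is the dimension $\binom{s}{\lfloor s/2\rfloor}$ of a middle
weight space. When $A=L$, leaving out $[L]$ does not change the
kernel, since the kernel is graded and $\mathsf d[L]\ne0$. The
cokernel of an endomorphism of a finite dimensional space has the same
dimension as its kernel. So $A$ contributes
$\binom{s}{\lfloor s/2\rfloor}t^{n+s}(1+t)$. Summing over $A$, and
multiplying by the Poincar\'e polynomial $(1+t)^{k-2}$ of $\ext W'$,
gives $t^n(1+t)^{k-1}h_m(t)$.
\end{proof}

The first three cases of the formula are the following.
\[
\begin{array}{l|ccccccc}
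 &H^0&H^1&H^2&H^3&H^4&H^5&H^6\\ \hline
\CP^1&1&3&4\\
\CP^2&1&5&16&24&15\\
\CP^3&1&7&21&119&296&308&120
\end{array}
\]
The first row is the result of \cite{Caine}. The second agrees with
Theorem \ref{SurfaceTheorem}: for $\CP^2$ one has $Q_{jj}=2/3$ and
$Q_{jk}=-1/3$ for $j\ne k$, so that $e=6$.

\end{document}
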